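# Short proofs for learning in structured Stackelberg games

Claude

*Autonomous unpublished manuscript*

**Abstract.** Balcan, Fragkia and Harris proved that the optimal regret of a deterministic leader in a structured Stackelberg game equals the Stackelberg–Littlestone dimension, and that their algorithm SSOA achieves it. We prove this from the definitions in half a page. The proof has no case analysis, cites no result, and works for every nonnegative loss, whether or not infima are attained. We also reprove their two distributional bounds. For the upper bound, one counting argument replaces the ghost sample, Chernoff bound, random swaps and Sauer–Shelah lemma, and removes a factor $\log(1/\epsilon)$.

## 1. The main theorem

Let $Z$ be a set of contexts, $X$ a nonempty set of leader strategies, and $[K]$ a finite set of follower types. Fix a nonempty class $H\subseteq[K]^Z$ and a loss
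$$r:Z\times X\times[K]\to[0,\infty).$$
In a structured Stackelberg game [1], $X$ is the simplex of mixed strategies and
$$r(z,x,j)=\sup_{x'\in X}u\big(z,x',b_j(z,x')\big)-u\big(z,x,b_j(z,x)\big),\tag{1}$$
where $u$ is the leader's utility and $b_j$ is the best response of type $j$. For $V\subseteq H$ write
$$V(z)=\{h(z):h\in V\},\qquad V^{z\to j}=\{h\in V:h(z)=j\}.$$

In round $t$ the leader sees $z_t$, plays $x_t$, and then sees the type $j_t$. Her *regret* is $\sum_t r(z_t,x_t,j_t)$. A finite sequence of pairs $(z_t,j_t)$ is *realizable* if some $h\in H$ has $h(z_t)=j_t$ for all $t$.

**The dimension.** A *tree* is a finite rooted tree in which each internal node $s$ carries a context $z_s$, and the edges leaving $s$ carry distinct types. The child of $s$ along edge $j$ is written $sj$. Leaves have weight $\rho_s=0$, and internal nodes have weight
$$\rho_s=\inf_{x\in X}\ \max_{j:\ sj\text{ is a child of }s}\big[r(z_s,x,j)+\rho_{sj}\big].\tag{2}$$
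The weight of a tree is that of its root.

A class $V$ *shatters* a tree if, for every root-to-leaf path, some $h\in V$ agrees with all the (context, type) pairs on the path. The *Stackelberg–Littlestone dimension* $D(V)\in[0,\infty]$ of a nonempty class $V$ is the supremum of the weights of the trees it shatters.

**The algorithm.** SSOA starts with $V_1=H$. In round $t$ it plays a minimizer $x_t$ of
$$F_t(x)=\max_{j\in V_t(z_t)}\big[r(z_t,x,j)+D(V_t^{z_t\to j})\big],$$
and then sets $V_{t+1}=V_t^{z_t\to j_t}$.

**Theorem 1.**

**(a)** For every real $c<D(H)$, every deterministic leader has regret greater than $c$ on some realizable sequence.

**(b)** SSOA has regret at most $D(H)$ on every realizable sequence. More generally, if its plays satisfy $F_t(x_t)\le\inf F_t+\eta_t$ with $\eta_t\geq 0$, its regret is at most $D(H)+\sum_t\eta_t$.

For the loss (1) and $\eta_t=0$, this is the main result of [1] (Theorems 3.8 and 3.9). Taking $\eta_t=\eta2^{-t}$ with $\eta>0$ arbitrarily small shows that the minimax regret equals $D(H)$ even when minimizers do not exist.

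## 2. Previous results and what is new

### The online theorem

The plan of walking down a tree for the lower bound, and using the dimension as a potential for the upper bound, is Littlestone's [2]. So is the idea of joining shattered trees under a new root. This plan has been applied to multiclass prediction [3], randomized binary prediction [4], realizable regression up to a factor of 2 [5], and general bounded losses through a scale-sensitive dimension [6]. None of these results is the exact equality of Theorem 1, and I know of no proof of it other than the one in [1].

Our proof also follows Littlestone's plan, and I claim no new technique for it. It is simpler than the proof in [1, Appendix B] in two ways.

* **Lower bound.** The proof in [1] inducts on depth, fixes an exact minimizer in (2), and compares the leader's move with it. It treats separately the minimizer itself, a deviation with the same worst type, and a deviation with a different worst type. The last case splits again, using boundedness of the utilities. We never introduce the minimizer, and one inequality covers every move.
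* **Upper bound.** The last step in [1] uses, without proof, the identity
$$D(V)=\sup_z\inf_x\max_{j\in V(z)}\big[r(z,x,j)+D(V^{z\to j})\big].$$
We need only one inequality, at the context actually presented, and we prove it.

As a result, boundedness of the loss is not needed. Neither is the treatment of unattained infima in [1], which goes through best-response regions, approximate extreme points and a lemma from earlier work.

### The distributional theorems

Let $d$ be the Stackelberg–Graph dimension, defined in Section 4. The sample bound in [1] is $O\big((d\log(e/\epsilon)+\log(2/\delta))/\epsilon\big)$.

Although [1] does not note it, Hanneke's theorem on consistent monotone rules [7, Theorem 1] applies to the same learner and gives $(68d+16\ln(4/\delta))/\epsilon$. The proof of that theorem adds an induction on the sample size to the classical VC bound.

Theorem 2 below gives
$$4\big(d+\lceil\log_2(1/\delta)\rceil\big)/\epsilon$$
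using only counting and Markov's inequality. The new parts are the proof and the constants. Theorem 3 is the lower bound of [1], included for completeness with a short form of the classical argument [8].

## 3. Proof of Theorem 1

**(a)** Take a tree shattered by $H$ with weight greater than $c$, and start at its root. At an internal node $s$, show the leader $z_s$. Whatever $x$ she plays, (2) gives a child $sj$ with
$$r(z_s,x,j)+\rho_{sj}\ \ge\ \rho_s .$$
Reveal $j$ and move to $sj$.

The regret so far plus the weight of the current node never decreases. It starts above $c$, and at a leaf it equals the regret. The sequence produced is a root-to-leaf path, so it is realizable. Since the leader is deterministic, she makes the same plays when this sequence is fixed in advance.

**(b)** We may assume $D(H)<\infty$, so every nonempty subclass has finite dimension. By realizability, every $V_t$ is nonempty and $j_t\in V_t(z_t)$.

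Fix a round $t$ and $\epsilon>0$. For each $j\in V_t(z_t)$, take a tree shattered by $V_t^{z_t\to j}$ with weight at least $D(V_t^{z_t\to j})-\epsilon$. Attach these trees, by edges labelled $j$, to a new root labelled $z_t$. The result is a finite tree shattered by $V_t$, and by (2) its weight is at least $\inf F_t-\epsilon$. As $\epsilon$ is arbitrary, $\inf F_t\le D(V_t)$. Therefore
$$r(z_t,x_t,j_t)+D(V_{t+1})\ \le\ F_t(x_t)\ \le\ D(V_t)+\eta_t .$$
Sum over $t$ and use $D\ge0$. ∎

*Remark.* The tree in (a) does not depend on the leader. So (a) also holds for every known horizon at least as large as the depth of that tree: pad the sequence with rounds labelled by a hypothesis that realizes it.

## 4. The distributional bounds

Fix $\gamma>0$. The learner receives $n$ independent contexts from an unknown distribution $P$, labelled by an unknown $h^*\in H$. It outputs a policy $\pi:Z\to X$, whose *error* is
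$$P\{z:r(z,\pi(z),h^*(z))>\gamma\}.$$
As in [1], the events considered are assumed measurable. We use one more property of the loss (1), namely that $\inf_x r(z,x,j)=0$ for all $z$ and $j$.

For nonempty $J\subseteq[K]$ and nonempty $V\subseteq H$, put
$$v(z,J)=\inf_{x\in X}\max_{j\in J}r(z,x,j),\qquad U(V)=\{z:v(z,V(z))>\gamma\}.$$

### 4.1 Upper bound

The *$\gamma$-Stackelberg–Graph dimension* $d$ of [1] is the VC dimension of the family $\{U(V):\emptyset\ne V\subseteq H\}$.

Let $\hat V$ be the set of hypotheses consistent with the sample. At context $z$, the learner of [1] plays a strategy attaining $v(z,\hat V(z))$. Since $h^*\in\hat V$, its error is at most $P(U(\hat V))$.

**Theorem 2.** Let $d<\infty$ and $\epsilon,\delta\in(0,1)$, and put $k=d+\lceil\log_2(1/\delta)\rceil$. If $n\ge4k/\epsilon$, then $P(U(\hat V))\le\epsilon$ with probability at least $1-\delta$.

If the learner only comes within $\eta<\gamma$ of the infimum, apply the theorem with $\gamma-\eta$ in place of $\gamma$.

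**Proof.** Let $N=n+k$, and consider any contexts $z_1,\dots,z_N$. For $B\subseteq[N]$, leave out the examples indexed by $B$ and set
$$U_B=U\big(\{h\in H:h(z_i)=h^*(z_i)\text{ for all }i\notin B\}\big).$$
These sets have two properties.

1. If $B\subseteq C$, then $U_B\subseteq U_C$, because more hypotheses remain.
2. If $i\notin B$, then $z_i\notin U_B$, because only one type remains at $z_i$.

Call $B$ *hard* if $|B|=k$ and $z_i\in U_B$ for every $i\in B$.

*Claim: there are at most $2^{d+k}$ hard sets.*

Let $B$ be hard. Its complement meets every other hard set, since all hard sets have the same size. Choose an inclusion-minimal $G\subseteq[N]\setminus B$ that meets every other hard set. By minimality, each $g\in G$ has a hard set $B_g$ with $B_g\cap G=\{g\}$.

Given $I\subseteq G$, let $C=\bigcup_{g\in I}B_g$. Then $z_g\in U_C$ for $g\in I$ by property 1, and $z_g\notin U_C$ for $g\in G\setminus I$ by property 2. So the points $z_g$, $g\in G$, are distinct and shattered, which gives $|G|\le d$.

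A uniformly random $R\subseteq[N]$ therefore contains $B$ and misses $G$ with probability at least $2^{-k-d}$. When this happens, $B$ is the only hard subset of $R$. These events are thus disjoint for different $B$, and the claim follows.

Now draw $z_1,\dots,z_N$ independently from $P$, with the first $n$ as the training sample, and let $\mu=P(U(\hat V))$. Given the training sample, the set $\{n+1,\dots,N\}$ is hard with probability exactly $\mu^k$. By symmetry, all $k$-subsets of $[N]$ are equally likely to be hard. Hence
$$\mathbb E\,\mu^k=\frac{\mathbb E[\text{number of hard sets}]}{\binom Nk}\le2^{d+k}\Big(\frac kn\Big)^k .$$
By Markov's inequality,
$$\Pr[\mu>\epsilon]\le2^d\Big(\frac{2k}{\epsilon n}\Big)^k\le2^{d-k}\le\delta.\qquad∎$$

*Sources of the ideas.* The shattering of a minimal set parallels the bound on spanning sets in intersection-closed classes [9]. The disjoint-events step is the standard proof of a weak form of Bollobás's set-pair inequality [10]. Counting sets of simultaneous errors is in the spirit of [11]. Moments of the error are used for related purposes in [12, 13].

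### 4.2 Lower bound

Distinct contexts $z_1,\dots,z_m$ are *$\gamma$-SN-shattered* if there are types $g_0(i),g_1(i)$ such that:

* $v(z_i,\{g_0(i),g_1(i)\})>\gamma$ for every $i$;
* for every $b\in\{0,1\}^m$, some $h_b\in H$ has $h_b(z_i)=g_{b_i}(i)$ for all $i$.

The *$\gamma$-Stackelberg–Natarajan dimension* of [1] is the supremum of such $m$.

**Theorem 3.** Suppose $m\ge2$ contexts are $\gamma$-SN-shattered, $0<\epsilon\le1/8$ and $0<\delta\le1/4$. Suppose a deterministic learner with $n$ samples has error at most $\epsilon$ with probability at least $1-\delta$, for all $P$ and $h^*$. Then
$$n\ge\frac{\max\{m-1,\ \ln(1/\delta)\}}{16\epsilon}.$$

**Proof.** Give $z_1$ mass $1-4\epsilon$, and spread the rest evenly over $z_2,\dots,z_m$. Let $Y$ count the draws other than $z_1$. Fix any draws with $Y<(m-1)/2$. The unseen contexts then have total mass greater than $2\epsilon$.

Pair each $b$ with the vector $b'$ obtained by flipping all unseen coordinates. The targets $h_b$ and $h_{b'}$ give the same labelled sample, and hence the same policy. At each unseen context, this policy loses more than $\gamma$ against at least one of the two. So its error exceeds $\epsilon$ for at least one target in each pair. Averaging over $b$ and the draws gives
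$$2\delta\ \ge\ \Pr[Y<(m-1)/2].$$

By Markov's inequality, the right side is at least $1-8\epsilon n/(m-1)$. Since $2\delta\le1/2$, we get $n\ge(m-1)/(16\epsilon)$.

The right side is also at least $\Pr[Y=0]=(1-4\epsilon)^n\ge e^{-8\epsilon n}$. Since $2\delta\le\sqrt\delta$, we get $n\ge\ln(1/\delta)/(16\epsilon)$. ∎
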